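\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[capitalize]{cleveref}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\PP}{\mathbb{P}^1}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\tm}{\mathbf{t}}
\newcommand*{\GL}{\operatorname{GL}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\ord}{\operatorname{ord}}
\newcommand*{\Sym}{\operatorname{Sym}}
\newcommand*{\LMad}{\mathbf{LMad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

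\begin{document}

\title{Thue--Morse limit words and the $p$-adic Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A counterexample to the $p$-adic Littlewood conjecture gives rise to pairs made of an infinite word and a point of the $p$-adic projective line, whose orbits consist of uniformly badly approximable points. Badziahin asked in 2014 whether the Thue--Morse word can occur in such a pair. We show that it cannot, for any prime, and that the same is true of all its non-periodic morphic images. In particular, the conjecture holds for every real number whose continued fraction contains arbitrarily long Thue--Morse blocks. The proof rests on a general result: if a primitive substitutive word occurs in such a pair, then its return groups permute a finite subset of the projective line up to a superexponentially small error.
\end{abstract}

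\maketitle

\section{Introduction}

Proposed by de Mathan and Teuli\'e in 2004~\cite{dMT}, the \emph{$p$-adic Littlewood conjecture} predicts that
\begin{equation}\label{eq:plc}
    \inf_{q\geq 1}\ q\cdot\|q\alpha\|\cdot|q|_p = 0
\end{equation}
for every real number $\alpha$ and every prime $p$, where $\|\cdot\|$ is the distance to the nearest integer. The conjecture is open. Its exceptions form a set of Hausdorff dimension zero~\cite{EK}, and its analogue for function fields is false in every odd characteristic~\cite{ANL,LS}.

The partial quotients of a counterexample are bounded, so they can be studied as a word over a finite alphabet. Bugeaud, Drmota and de Mathan showed that this word does not contain arbitrarily high powers of a fixed block~\cite{BDM}. Badziahin, Bugeaud, Einsiedler and Kleinbock proved that it has zero entropy and that none of its suffixes is recurrent~\cite{BBEK}. The last result settles \eqref{eq:plc} when the continued fraction \emph{is} the Thue--Morse word. It does not apply when longer and longer Thue--Morse blocks merely \emph{occur} in the continued fraction, with arbitrary partial quotients in between.

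Badziahin~\cite{Bad} therefore turned to the limit words of the expansion. He introduced a set $\LMad$ of pairs $(x,\xi)$, where $x$ is an infinite word and $\xi\in\PP(\Q_p)$, and showed that every limit word of a counterexample occurs in such a pair. He asked whether all minimal invariant subsets of $\LMad$ are finite, which would imply the conjecture. He also excluded three families of non-periodic words from $\LMad$: those of complexity $n+O(1)$, certain words defined by an invertible concatenation rule, and the uniformly recurrent words for which some bipartite graphs of factors have boundedly many connected components. As he points out in the remark that follows these results~\cite[Section~2]{Bad}, none of them covers the Thue--Morse word, and he asks whether this word occurs in $\LMad$ for some prime $p$ and some point $\xi$.

Our purpose is to answer this question. We prove that neither the Thue--Morse word nor any of its non-periodic morphic images occurs in $\LMad$, whatever the prime (\cref{t:main}). Hence \eqref{eq:plc} holds for all $p$ as soon as the continued fraction of $\alpha$ contains arbitrarily long factors of such a word (\cref{c:plc}). Badziahin's general question remains open.

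The method of~\cite{BDM,Bad} is to move the point $\xi$ by many powers of a single matrix, until it comes too close to a rational point. The matrices available for this are those of the return words to long prefixes of $x$. For the Thue--Morse word, these matrices can converge $p$-adically to the identity (\cref{e:trivial}), so that the method has nothing to work with. We use the \emph{rate} at which the return groups shrink. Each time they shrink, the orbit of $\xi$ branches, and if they shrink only exponentially fast then this orbit has positive dimension. That is ruled out by a theorem of~\cite{BBEK} coming from measure rigidity, which is the only deep result we use.

The paper is organized as follows. Notation and the definition of $\LMad$ are given in \cref{s:prelim}. In \cref{s:constraints} we show that the orbit of $\xi$ has dimension zero (\cref{p:small}) and that $\xi$ is not real quadratic unless $x$ is eventually periodic (\cref{p:quadratic}). \Cref{s:return} deals with arbitrary primitive substitutive words and contains the estimate on the rate (\cref{t:rate}). We apply it to the Thue--Morse word in \cref{s:tm}, where it forces $\xi$ to be an eigenvector of an explicit integer matrix.

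\section{Preliminaries}\label{s:prelim}

Throughout, $p$ is a fixed prime and $\ord$ is the $p$-adic valuation, so that $|\cdot|_p=p^{-\ord(\cdot)}$.

\subsection{Words and matrices}

Infinite words are indexed from $0$, and $x_{[0,n)}$ is the prefix of length $n$ of $x$. A \emph{substitution} is a morphism of free monoids which sends letters to non-empty words. To a word $w=a_1\cdots a_n$ of positive integers we associate the matrix
\[
    \rho(w)=M_{a_1}\cdots M_{a_n}\in\GL_2(\Z),\qquad\text{where}\quad M_a=\begin{pmatrix}a&1\\1&0\end{pmatrix}.
\]
If $q_n$ are the denominators of the convergents of $[a_0;a_1,a_2,\dots]$, then
\begin{equation}\label{eq:convergents}
    (q_n,q_{n-1})\,\rho(a_{n+1}\cdots a_{n+j})=(q_{n+j},q_{n+j-1}).
\end{equation}

\subsection{The projective line}

Unless stated otherwise, a point of $\PP(\Q_p)$ is represented by a row vector $\xi\in\Z_p^2$ with at least one unit coordinate. The formula $d(\xi,\eta)=|\det(\xi,\eta)|_p$ defines an ultrametric, and $\GL_2(\Z_p)$ acts on the right by isometries.

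We write $\xi\equiv\eta \pmod{p^k}$ when $d(\xi,\eta)\leq p^{-k}$, and we let $[\xi]_k$ denote the class of $\xi$. For $k\geq1$, each class modulo $p^k$ is the union of $p$ classes modulo $p^{k+1}$. Matrices which are congruent modulo $p^k$ act in the same way on the classes modulo $p^k$. For $Y\subseteq\PP(\Q_p)$, we let $N_k(Y)$ be the number of classes modulo $p^k$ that meet $Y$.

\subsection{Bad pairs}

For a column vector $e=(e_1,e_2)^{\mathsf T}$, put $|e|=\max\{|e_1|,|e_2|\}$. A point $\xi\in\PP(\Q_p)$ is \emph{$\varepsilon$-badly approximable} if
\[
    |e|^2\,|\xi e|_p\geq\varepsilon\quad\text{for all } e\in\Z^2\setminus\{0\}.
\]
For $\varepsilon>0$, these points form a closed set that contains no rational point.

\begin{definition}
    Let $x$ be a bounded infinite word of positive integers and let $\xi\in\PP(\Q_p)$. The \emph{orbit} $\cO(x,\xi)$ is the closure of $\{\xi\rho(x_{[0,n)})\mid n\geq0\}$. The pair $(x,\xi)$ is \emph{bad} if there exists $\varepsilon>0$ such that every point of $\cO(x,\xi)$ is $\varepsilon$-badly approximable.
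\end{definition}

Up to exchanging the two coordinates of $\xi$, the bad pairs are exactly the elements of the set $\LMad$ of~\cite{Bad}.

\section{Two constraints on bad pairs}\label{s:constraints}

The definition of a bad pair only involves the $p$-adic absolute value. A standard computation with convergents brings the real absolute value back in.

\begin{lemma}\label{l:two-places}
    Let $(x,\xi)$ be a bad pair. There exists $\delta>0$ such that, for every $n\geq0$, the number $u=[x_n;x_{n+1},\dots]$ and the point $\eta=\xi\rho(x_{[0,n)})$ satisfy
    \[
        |e|\cdot|e_1-e_2u|\cdot|\eta e|_p\geq\delta\quad\text{for all } e\in\Z^2\setminus\{0\}.
    \]
\end{lemma}

\begin{proof}
    Let $\varepsilon$ be as in the definition and let $L$ bound the letters of $x$. We show that $\delta=\varepsilon/(L+3)^2$ works. The pair $(x_nx_{n+1}\cdots,\eta)$ is bad with the same $\varepsilon$ and $L$, so we may assume that $n=0$.

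    Let $P_i/Q_i$ be the convergents of $u$, with $P_{-1}=1$ and $Q_{-1}=0$. Fix $e\neq0$ and put $\beta=|e_1-e_2u|$, so that $0<\beta\leq(L+2)|e|$. For $j\geq1$, the coordinates of the integer vector $e'=\rho(x_{[0,j)})^{-1}e$ are, up to sign, the numbers $Q_ie_1-P_ie_2$ with $i\in\{j-2,j-1\}$. Since $|Q_iu-P_i|\leq1/Q_{i+1}$, we get
    \[
        |e'|\leq Q_{j-1}\beta+|e|/Q_{j-1}.
    \]
    Let $R=(|e|/\beta)^{1/2}$, and take the least $j\geq1$ such that $Q_{j-1}\geq R$. Then $Q_{j-1}\leq(L+2)R$. Indeed, this follows from $R\geq(L+2)^{-1/2}$ if $j=1$, and from $Q_{j-1}\leq(L+1)Q_{j-2}$ otherwise. Thus $|e'|^2\leq(L+3)^2|e|\beta$. As $\xi e=\xi\rho(x_{[0,j)})e'$, we conclude that
    \[
        \varepsilon\leq|e'|^2|\xi e|_p\leq(L+3)^2\,|e|\,\beta\,|\xi e|_p.\qedhere
    \]
\end{proof}

\subsection{The size of the orbit}

The following theorem refines a result of Einsiedler and Kleinbock~\cite{EK}.

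\begin{theorem}[{\cite[Theorem~4.2]{BBEK}}]\label{t:bbek}
    For every $\delta>0$, the set of pairs $(u,v)\in[0,1]\times\Z_p$ such that
    \[
        \max\{a,b\}\cdot|au-b|\cdot|av-b|_p\geq\delta\quad\text{for all integers } a\geq1,\ b\geq0
    \]
    has box dimension zero.
\end{theorem}

\begin{proposition}\label{p:small}
    If $(x,\xi)$ is a bad pair, then $\log N_k(\cO(x,\xi))=o(k)$ as $k\to\infty$.
\end{proposition}

\begin{proof}
    Let $L$ bound the letters of $x$, and let $Y$ be the set of those points $\xi\rho(x_{[0,n)})$ whose second coordinate is a unit. Take such a point $\eta=(\eta_1,\eta_2)$, and let $u$ and $\delta$ be as in \cref{l:two-places}. Since $1<u<L+1$, the pair $(1/u,-\eta_1/\eta_2)$ satisfies the inequality of \cref{t:bbek} with $\delta/(L+1)$ in place of $\delta$. The map $\eta\mapsto-\eta_1/\eta_2$ is an isometry from $Y$ into $\Z_p$, so $\log N_k(Y)=o(k)$.

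    If $\eta_2$ is not a unit, then $\eta_1$ is one, and $\eta_1$ is the second coordinate of $\eta M_{x_n}$. Hence every point $\xi\rho(x_{[0,n)})$ lies in $Y$ or in $YM_a^{-1}$ for some $a\leq L$. It follows that $N_k(\cO(x,\xi))\leq(L+1)N_k(Y)$.
\end{proof}

\subsection{Quadratic points}

The next statement is an isolation result of the kind introduced by Cassels and Swinnerton-Dyer~\cite{CSD}. Periodic words do occur in bad pairs, together with the eigenvectors of the matrix of their period~\cite[Theorem~1]{Bad}.

\begin{proposition}\label{p:quadratic}
    Let $(x,\xi)$ be a bad pair. If $\xi$ is defined over a subfield $K$ of $\Q_p$ which is isomorphic to a real quadratic field, then $x$ is eventually periodic.
\end{proposition}

\begin{proof}
    Suppose that $x$ is not eventually periodic, so that $u=[x_0;x_1,\dots]$ is not quadratic. Fix a real embedding of $K$, and let $\gamma\mapsto\bar\gamma$ denote conjugation. Represent $\xi$ by a vector $\omega=(\omega_1,\omega_2)$ with coordinates in the ring of integers $\mathfrak o$ of $K$. This only changes $|\xi e|_p$ by a constant factor. As $\xi$ is not rational, $\omega_1$ and $\omega_2$ are linearly independent over $\Q$. Hence $\{\omega e\mid e\in\Z^2\}$ contains $D\mathfrak o$ for some integer $D\geq1$, and $e\mapsto(\omega e,\bar\omega e)$ is a linear automorphism of $\R^2$. This automorphism sends $(u,1)^{\mathsf T}$ to a vector $(y_1,y_2)$ with $y_1y_2\neq0$, because $u\notin K$. Choose a non-zero $\gamma_0\in D\mathfrak o$ such that $\gamma_0/\bar\gamma_0$ has the sign of $y_1/y_2$.

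    Since $K\subseteq\Q_p$, we have $p\mathfrak o=\mathfrak p\bar{\mathfrak p}$ with $\mathfrak p\neq\bar{\mathfrak p}$, where $\mathfrak p$ is the prime defined by this inclusion. Let $\pi$ be a totally positive generator of some power $\mathfrak p^h$ with $h\geq1$, and let $\lambda\neq1$ be a totally positive unit. Then $\pi\bar\pi=p^h$ and $|\pi|_p=p^{-h}$.

    The numbers $\log(\pi/\bar\pi)$ and $\log(\lambda/\bar\lambda)$ are linearly independent over $\Q$. Indeed, if $\pi^i\lambda^j$ equals its conjugate, then comparing ideals gives $i=0$, and then $j=0$. By Kronecker's theorem, there is a sequence of elements $\gamma=\gamma_0\pi^i\lambda^j$, with $i\geq0$ and $j\in\Z$, along which $\gamma/\bar\gamma\to y_1/y_2$.

    Write $\gamma=\omega e$ with $e\in\Z^2\setminus\{0\}$. Along the sequence, the line $\R e$ tends to the line $\R(u,1)^{\mathsf T}$, so $|e_1-e_2u|/|e|\to0$. Moreover $\gamma/\bar\gamma$ stays away from $0$ and $\infty$, so $|e|^2=O(|\gamma\bar\gamma|)=O(p^{hi})$, while $|\omega e|_p\leq p^{-hi}$. Therefore $|e|\cdot|e_1-e_2u|\cdot|\omega e|_p\to0$, contradicting \cref{l:two-places}.
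\end{proof}

\section{Return groups of substitutive words}\label{s:return}

In this section, $\cC$ is a finite alphabet containing a letter $1$, and $\theta\colon\cC^*\to\cC^*$ is a substitution such that every $\theta(c)$ starts with $1$ and $|\theta(1)|\geq2$. We assume that every letter occurs in the fixed point $z=\lim\theta^n(1)$. We consider a word $x=\psi(z)$, where $\psi$ is a substitution from $\cC^*$ to words of positive integers. We put
\[
    \rho_n=\rho\psi\theta^n\colon\cC^*\to\GL_2(\Z).
\]

Every primitive substitutive word can be written in this way, with the sets $\psi\theta^n(\cC)$ being the sets of return words to longer and longer prefixes of $x$. This is due to Durand~\cite{Durand}; see also~\cite[Section~4.1]{GGLS}. It explains the following terminology.

\begin{definition}
    The \emph{return group of level $n$} is the closed subgroup $H_n$ of $\GL_2(\Z_p)$ generated by $\rho_n(\cC)$. These groups form a decreasing chain, and $H=\bigcap_nH_n$ is the \emph{limit group}.
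\end{definition}

\subsection{The limit group}

Let $E_n\subseteq H_n$ be the closure of the set of matrices $\rho_n(w)$, where $w$ ranges over the prefixes of $z$, the empty one included. Since $\theta$ maps prefixes of $z$ to prefixes of $z$, we have $E_{n+1}\subseteq E_n$.

Let $w$ be a prefix of $z$. When $s$ is large enough, $w$ is a prefix of $\theta^s(c)$ for every letter $c$. For such an $s$, the word $\theta^s(w')w$ is a prefix of $z$ whenever $w'$ is one. Therefore
\begin{equation}\label{eq:copies}
    E_{n+s}\,\rho_n(w)\subseteq E_n\quad\text{for all } n\geq0.
\end{equation}

The next lemma is a $p$-adic form of the link between return groups and well distributed occurrences in finite groups, for which see~\cite[Theorem~6.1]{BGNPP} and~\cite[Section~7]{GGLS}. We give a direct proof.

\begin{lemma}\label{l:prefixes}
    We have $H=\bigcap_nE_n$, and $HE_n=E_n$ for every $n$.
\end{lemma}

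\begin{proof}
    Let $E=\bigcap_nE_n$, which contains the identity and is contained in $H$. By \eqref{eq:copies} and continuity, $EE_n=E_n$ for all $n$. Thus $E$ is a closed submonoid of a profinite group, hence a subgroup.

    Fix $k$. By compactness, $E_n$ and $E$ have the same image modulo $p^k$ for $n$ large. For each letter $c$, some prefix of $z$ has the form $wc$, and $\rho_n(c)=\rho_n(w)^{-1}\rho_n(wc)$. So, modulo $p^k$, the group $H_n$ is contained in $E$, and so is $H$. As $k$ is arbitrary and $E$ is closed, $H=E$.
\end{proof}

To exploit this, we use the fact that the powers of a matrix close to the identity sweep out a whole ball. This is the mechanism used in~\cite{BDM,Bad}.

\begin{lemma}\label{l:powers}
    If $g\in\GL_2(\Z_p)$ is congruent to the identity modulo $p^2$, then $d(\xi,\xi g^j)=|j|_p\,d(\xi,\xi g)$ for all $\xi\in\PP(\Q_p)$ and $j\geq1$.
\end{lemma}

\begin{proof}
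    Write $g=I+Z$. By the Cayley--Hamilton theorem applied to $p^{-2}Z$, we have $Z^i\in c_iZ+\Z_pI$, with $c_1=1$ and $\ord c_i\geq2(i-1)$. Hence $g^j\in cZ+\Z_pI$, where
    \[
        c=\sum_{i=1}^j\binom ji c_i=j\left(1+\sum_{i=2}^j\binom{j-1}{i-1}\frac{c_i}{i}\right).
    \]
    Since $\ord i<2(i-1)$ for $i\geq2$, we have $|c|_p=|j|_p$. Finally, $\det(\xi,\xi g^j)=c\det(\xi,\xi Z)=c\det(\xi,\xi g)$.
\end{proof}

\begin{proposition}\label{p:finite}
    If $(x,\xi)$ is a bad pair, then $\xi H$ is finite.
\end{proposition}

\begin{proof}
    By \cref{l:prefixes}, $\xi H\subseteq\xi E_0\subseteq\cO(x,\xi)$. Let $g\in H$ be congruent to the identity modulo $p^2$, and suppose that $d(\xi,\xi g)=p^{-k}$ is non-zero. By \cref{l:powers}, the points $\xi g^j$ with $0\leq j<p^i$ are pairwise incongruent modulo $p^{k+i}$. Thus $N_{k+i}(\cO(x,\xi))\geq p^i$ for all $i$, which contradicts \cref{p:small}. So $\xi$ is fixed by all such $g$, and these form a subgroup of finite index in $H$.
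\end{proof}

\begin{example}
    Let $\theta\colon1\mapsto12,\ 2\mapsto11$ be the period-doubling substitution, and let $\psi$ send $1$ and $2$ to distinct integers $a$ and $b$. The words $\theta^n(1)$ and $\theta^n(2)$ differ only in their last letter. Hence $H$ contains
    \[
        M_a^{-1}M_b=\begin{pmatrix}1&0\\b-a&1\end{pmatrix}.
    \]
    The only point with a finite orbit under this matrix is rational, so $x$ does not occur in a bad pair.
\end{example}

\subsection{The rate of convergence}

\Cref{p:finite} gives no information when $H$ is finite. The following theorem applies in that case too.

\begin{theorem}\label{t:rate}
    Let $(x,\xi)$ be a bad pair. There exist integers $m\geq1$ and $v_n\geq0$, with $v_n/n\to\infty$, such that
    \[
        \xi g^m\equiv\xi\pmod{p^{v_n}}\quad\text{for all } n\geq0 \text{ and } g\in H_n.
    \]
\end{theorem}

\begin{proof}
    Let $F=\xi H$, which is finite by \cref{p:finite}, and let $f=\#F$. Choose $k_0\geq1$ such that the points of $F$ are pairwise incongruent modulo $p^{k_0}$. For $k\geq k_0$, let $G_k$ be the group of matrices in $\GL_2(\Z_p)$ which permute the $f$ classes $[\eta]_k$ with $\eta\in F$. The $G_k$ form a decreasing chain of open subgroups containing $H$. By compactness, each of them contains $H_n$ for all large $n$. Take $n_0$ such that $H_{n_0}\subseteq G_{k_0}$, and define
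    \[
        v_n=\sup\{k\geq k_0\mid H_n\subseteq G_k\}\quad\text{for } n\geq n_0,
    \]
    with $v_n=0$ for $n<n_0$. This sequence is non-decreasing and tends to infinity. The congruence in the statement holds with $m=f!$. If some $v_n$ is infinite there is nothing more to prove, so we assume that they are all finite. It remains to show that $v_n/n\to\infty$.

    \smallskip
    \emph{Step 1: the sequence increases at bounded intervals.} Let $r=((pf)!)^{\#\cC}$. We claim that $v_{n+r}>v_n$ for all $n\geq n_0$.

    Put $v=v_n$, and let $\Omega$ be the set of the $pf$ classes modulo $p^{v+1}$ contained in $\bigcup_{\eta\in F}[\eta]_v$. The group $G_v$ acts on $\Omega$, which gives a morphism $\chi\colon G_v\to\Sym(\Omega)$. Whether an element $g$ of $G_v$ lies in $G_{v+1}$ depends only on $\chi(g)$.

    For $j\geq n$, we have morphisms $\chi\rho_j\colon\cC^*\to\Sym(\Omega)$, and $\chi\rho_{j+1}=\chi\rho_j\theta$. There are only $r$ morphisms from $\cC^*$ to $\Sym(\Omega)$. Hence there exists $j$, with $n\leq j\leq n+r$, such that $\chi\rho_j=\chi\rho_i$ for infinitely many $i$. Since $\rho_i(\cC)\subseteq G_{v+1}$ for all large $i$, we obtain $\rho_j(\cC)\subseteq G_{v+1}$. Thus $v_{n+r}\geq v_j>v$.

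    \smallskip
    \emph{Step 2: the orbit branches at each increase.} Let $W$ be a prefix of $z$ in which every letter occurs. Fix $s\geq r$ such that $W$ is a prefix of $\theta^s(c)$ for every letter $c$. By \cref{l:prefixes}, the set $\xi E_n$ equals $FE_n$; it contains $F$ and is contained in $\cO(x,\xi)$. For $n\geq n_0$ and $\eta\in F$, put
    \[
        Y_n(\eta)=\xi E_n\cap[\eta]_{k_0}.
    \]
    Then $\eta\in Y_n(\eta)\subseteq[\eta]_{v_n}$, because $E_n\subseteq G_{v_n}$. We claim that
    \begin{equation}\label{eq:doubling}
        \prod_{\eta\in F}N_k(Y_n(\eta))\geq2\prod_{\eta\in F}N_k(Y_{n+s}(\eta))\quad\text{for all } n\geq n_0 \text{ and } k>v_n.
    \end{equation}

    The matrices $\rho_n(w)$, where $w$ is a prefix of $W$, generate a group containing $\rho_n(\cC)$. So one of them, say $g$, lies in $G_{v_n}\setminus G_{v_n+1}$. There is a permutation $\eta\mapsto\eta'$ of $F$ such that $\eta g\equiv\eta'\pmod{p^{v_n}}$, and for at least one point $\eta_0\in F$ this congruence fails modulo $p^{v_n+1}$.

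    By \eqref{eq:copies} and the inclusion $E_{n+s}\subseteq E_n$, the set $Y_n(\eta')$ contains both
    \[
        Y_{n+s}(\eta')\quad\text{and}\quad Y_{n+s}(\eta)\,g.
    \]
    As $g$ is an isometry, $N_k(Y_n(\eta'))$ is at least the geometric mean of $N_k(Y_{n+s}(\eta'))$ and $N_k(Y_{n+s}(\eta))$. By Step~1, the two displayed sets are contained in $[\eta']_{v_n+1}$ and $[\eta g]_{v_n+1}$ respectively. For $\eta=\eta_0$ these classes are different, so $N_k(Y_n(\eta_0'))$ is at least the sum of the two numbers, hence at least twice their geometric mean. Multiplying over $\eta\in F$ gives \eqref{eq:doubling}.

    \smallskip
    \emph{Step 3: conclusion.} For $j\geq0$, let $k(j)=v_{n_0+js}+1$. Applying \eqref{eq:doubling} with $k=k(j)$ and $n=n_0,n_0+s,\dots,n_0+js$, we find
    \[
        N_{k(j)}(\cO(x,\xi))^f\geq\prod_{\eta\in F}N_{k(j)}(Y_{n_0}(\eta))\geq2^{j+1}.
    \]
    By \cref{p:small}, this implies that $j=o(k(j))$. As $(v_n)$ is non-decreasing, we conclude that $v_n/n\to\infty$.
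\end{proof}

\section{Application to the Thue--Morse word}\label{s:tm}

Let $\mu\colon0\mapsto01,\ 1\mapsto10$, and let $\tm=01101001\cdots$ be its fixed point starting with $0$. Let $\tau$ be a substitution from $\{0,1\}^*$ to words of positive integers such that $\tau(01)\neq\tau(10)$. For instance, $\tau$ may send $0$ and $1$ to any two distinct integers. Two words that do not commute satisfy no non-trivial relation, finite or right-infinite~\cite[Chapter~6]{Lot}. So $\tau$ is injective on infinite words, and $x=\tau(\tm)$, like $\tm$, is not eventually periodic.

Put $A_n=\rho\tau\mu^n(0)$ and $B_n=\rho\tau\mu^n(1)$, so that
\[
    A_{n+1}=A_nB_n\quad\text{and}\quad B_{n+1}=B_nA_n.
\]

To fit the setting of \cref{s:return}, we use the return words to $0$ in $\tm$. Let $\cC=\{1,2,3\}$ and
\[
    \varphi\colon1\mapsto011,\ 2\mapsto01,\ 3\mapsto0,\qquad
    \sigma\colon1\mapsto123,\ 2\mapsto13,\ 3\mapsto2.
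\]
One checks on letters that $\mu\varphi=\varphi\sigma$. The substitution $\theta=\sigma^2$ is given by $1\mapsto123132$, $2\mapsto1232$, $3\mapsto13$. It satisfies the assumptions of \cref{s:return}, and its fixed point $z$ satisfies $\varphi(z)=\tm$. With $\psi=\tau\varphi$, we have $x=\psi(z)$, and $\rho_n$ sends the three letters to $A_{2n}B_{2n}^2$, $A_{2n}B_{2n}$ and $A_{2n}$. Hence $H_n$ is the closed group generated by $A_{2n}$ and $B_{2n}$. In particular,
\begin{equation}\label{eq:levels}
    A_n,B_n\in H_{\lfloor n/2\rfloor}\quad\text{for all } n\geq0.
\end{equation}

\begin{example}\label{e:trivial}
    Take $\tau(0)=1$, $\tau(1)=2$ and $p=2$. A direct computation gives $A_3\equiv B_3\equiv I\pmod 2$, and therefore $A_4\equiv B_4\pmod4$. Suppose that $A_n\equiv I\pmod{2^k}$ and $A_n\equiv B_n\pmod{2^{k+1}}$, with $k\geq1$. Then $A_{n+1}\equiv I\pmod{2^{k+1}}$. Moreover $A_{n+1}-B_{n+1}$ is the additive commutator of $A_n-I$ and $B_n-A_n$, so it vanishes modulo $2^{k+2}$. By induction, $A_n$ and $B_n$ tend to $I$, and the limit group is trivial.
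\end{example}

\subsection{Traces}

For $n\geq2$, the matrices $A_n$ and $B_n$ have positive entries, determinant $1$, and the same trace $t_n\geq3$. We need two identities, valid for $n\geq2$:
\begin{align}
    t_{n+2}-2&=t_n^2\,(t_{n+1}-2),\label{eq:trace}\\
    A_{n+1}+B_{n+1}&=t_n(A_n+B_n)+(t_{n+1}-t_n^2)I.\label{eq:sum}
\end{align}
The first is the trace map of the Thue--Morse substitution, well known in spectral theory~\cite{AP}. It follows from
\[
    t_{n+2}=\tr(A_n^2B_n^2)=\tr\bigl((t_nA_n-I)(t_nB_n-I)\bigr).
\]
The second is an instance of the polarized Cayley--Hamilton identity
\[
    AB+BA=\tr(A)B+\tr(B)A+\bigl(\tr(AB)-\tr(A)\tr(B)\bigr)I.
\]
Note that \eqref{eq:trace} implies $t_n\to+\infty$ in $\R$.

\begin{lemma}\label{l:bounded}
    The sequence $(\ord t_n)_{n\geq2}$ is bounded.
\end{lemma}

\begin{proof}
    Suppose that $p$ divides some $t_n$. By \eqref{eq:trace}, we have $t_j\equiv2\pmod{p^2}$ for $j=n+2$, and then for all $j\geq n+2$. For these indices, $\ord t_j\leq1$.
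\end{proof}

\begin{lemma}\label{l:not-fast}
    Let $P$ be a non-zero polynomial with integer coefficients. Then $\ord P(t_n)/n$ does not tend to infinity.
\end{lemma}

\begin{proof}
    Suppose that it does; in particular $P$ is not constant. Let $s_n$ be a root of $P$ in $\overline{\Q}_p$ nearest to $t_n$, and put $\delta_n=|t_n-s_n|_p$. Factoring $P$ shows that $\delta_n^{1/n}\to0$. By \eqref{eq:trace}, the quantity $s_{n+2}-2-s_n^2(s_{n+1}-2)$ tends to $0$. It takes only finitely many values, so
    \begin{equation}\label{eq:roots}
        s_{n+2}-2=s_n^2\,(s_{n+1}-2)\quad\text{for all large } n.
    \end{equation}

    Assume first that $s_n\in\{0,2\}$ for infinitely many $n$. By \eqref{eq:roots}, $s_n=2$ for all large $n$. Then \eqref{eq:trace} gives $\delta_{n+2}=|4|_p\,\delta_{n+1}$ for all large $n$. These numbers are non-zero since $t_n\geq3$, so $\delta_n^{1/n}\to|4|_p$, a contradiction.

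    Assume now that $s_n\notin\{0,2\}$ for all large $n$. In this case the recursion can be run backwards. For large $n$,
    \[
        (t_n-s_n)(t_n+s_n)=\frac{t_{n+2}-2}{t_{n+1}-2}-\frac{s_{n+2}-2}{s_{n+1}-2}.
    \]
    Here $|t_n+s_n|_p=|2s_n|_p$ and $|t_{n+1}-2|_p=|s_{n+1}-2|_p$ are bounded away from $0$, and the numerators are bounded. Hence there is a constant $C\geq1$ such that $\delta_n\leq C\max\{\delta_{n+1},\delta_{n+2}\}$ for all large $n$. Iterating, we get
    \[
        \delta_n\leq C^j\max\{\delta_{n+j},\delta_{n+j+1}\}\quad\text{for all } j\geq1.
    \]
    The right-hand side tends to $0$ as $j\to\infty$. So $t_n$ is a root of $P$ for all large $n$, which is impossible since $t_n\to+\infty$.
\end{proof}

\subsection{The main result}

We can now answer Badziahin's question.

\begin{theorem}\label{t:main}
    Let $p$ be a prime, and let $\tau$ be a substitution from $\{0,1\}^*$ to words of positive integers with $\tau(01)\neq\tau(10)$. There is no point $\xi\in\PP(\Q_p)$ such that $(\tau(\tm),\xi)$ is a bad pair. More generally, no word containing all the factors of $\tau(\tm)$ occurs in a bad pair.
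\end{theorem}

\begin{proof}
    Let $x=\tau(\tm)$ and suppose that $(x,\xi)$ is bad. Fix a vector representing $\xi$, and put $\Delta(M)=\det(\xi,\xi M)$ for every $2\times2$ matrix $M$ over $\Z_p$. The map $\Delta$ is linear and vanishes on scalar matrices. By \cref{t:rate} and \eqref{eq:levels}, there exists $m\geq1$ such that
    \[
        \tfrac1n\ord\Delta(A_n^m+B_n^m)\to\infty.
    \]

    By the Cayley--Hamilton theorem, there is a monic polynomial $U$ with integer coefficients such that $M^m-U(\tr M)M$ is scalar for every $M$ of determinant $1$. Let $S=A_2+B_2$. Using \eqref{eq:sum} repeatedly, we obtain, for $n\geq3$,
    \[
        \Delta(A_n^m+B_n^m)=U(t_n)\,\Delta(A_n+B_n)=U(t_n)\,t_{n-1}\cdots t_3t_2\,\Delta(S).
    \]
    The valuation of $t_{n-1}\cdots t_2$ is $O(n)$ by \cref{l:bounded}. If $\Delta(S)$ were non-zero, we would have $\ord U(t_n)/n\to\infty$, contrary to \cref{l:not-fast}. Thus $\Delta(S)=0$, which means that $\xi$ is an eigenvector of $S$.

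    The matrix $S$ has positive integer entries, so its eigenvalues are real and distinct. Hence $\xi$ is either rational or defined over a subfield of $\Q_p$ isomorphic to a real quadratic field. The first case is impossible because $\xi$ is badly approximable. The second is excluded by \cref{p:quadratic}, since $x$ is not eventually periodic.

    Finally, suppose that $(y,\eta)$ is bad and that $y$ contains all the factors of $x$. Let $i_n$ be a position at which $x_{[0,n)}$ occurs in $y$, and let $\xi$ be a limit point of the sequence $\eta\rho(y_{[0,i_n)})$. Then $\cO(x,\xi)\subseteq\cO(y,\eta)$, so $(x,\xi)$ is bad, which we have just ruled out.
\end{proof}

The passage from bad pairs to real numbers follows~\cite[Section~2]{Bad}. We include it, as it yields a statement that is uniform in $\alpha$.

\begin{corollary}\label{c:plc}
    Let $\tau$ be as in \cref{t:main}. For every prime $p$ and every $\varepsilon>0$, there exists $n$ such that
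    \[
        \inf_{q\geq1}\ q\cdot\|q\alpha\|\cdot|q|_p<\varepsilon
    \]
    for every real number $\alpha$ whose sequence of partial quotients contains the block $\tau\mu^n(0)$. In particular, if the continued fraction of $\alpha$ contains arbitrarily long factors of $\tau(\tm)$, then $\alpha$ satisfies the $p$-adic Littlewood conjecture for every prime $p$.
\end{corollary}

\begin{proof}
    Let $x=\tau(\tm)$. Suppose that, for every $n$, there is a number $\alpha_n$ whose infimum is at least $\varepsilon$ and whose partial quotients contain $\tau\mu^{n+2}(0)=\tau\mu^n(0110)$. Then the prefix $\tau\mu^n(0)$ of $x$ occurs in the expansion of $\alpha_n$ just after some index $j_n\geq2^n$. Let $\xi_n=(q_{j_n},q_{j_n-1})$, where the $q_j$ are the denominators of the convergents of $\alpha_n$, and let $\xi$ be a limit point of $(\xi_n)$.

    Fix $i\geq0$ and $e\in\Z^2\setminus\{0\}$. For large $n$, \eqref{eq:convergents} gives $\xi_n\rho(x_{[0,i)})=(q_j,q_{j-1})$ with $j=j_n+i$. The integer $q=|e_1q_j+e_2q_{j-1}|$ is non-zero for large $n$, since $q_j$ and $q_{j-1}$ are coprime and $q_j>|e|$. We have $q\leq2|e|q_j$ and $\|q\alpha_n\|\leq2|e|/q_j$. Therefore
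    \[
        \varepsilon\leq q\cdot\|q\alpha_n\|\cdot|q|_p\leq4|e|^2\,\bigl|\xi_n\rho(x_{[0,i)})e\bigr|_p.
    \]
    Passing to the limit, every point $\xi\rho(x_{[0,i)})$ is $(\varepsilon/4)$-badly approximable. So $(x,\xi)$ is bad, contradicting \cref{t:main}.

    The last assertion follows because $x$ is uniformly recurrent, so that each block $\tau\mu^n(0)$ occurs in all sufficiently long factors of $x$.
\end{proof}

\section{Open questions}

We end with two questions raised by the proof.

\begin{enumerate}
    \item Can a non-periodic primitive substitutive word occur in a bad pair? By \cref{t:rate}, this would require a superexponential convergence of the matrices $\rho_n(c)$ towards the stabilizer of a finite set. For the Thue--Morse word, we dealt with this possibility through the identities \eqref{eq:trace} and \eqref{eq:sum}. We do not know what should replace them in general, or even for the Rudin--Shapiro word.

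    \item How does the integer $n$ of \cref{c:plc} depend on $\varepsilon$ and $p$? Our argument uses compactness and \cref{t:bbek}, and it gives no bound.
\end{enumerate}

\end{document}
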